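\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\square$\par\medskip}
\newcommand{\R}{{\mathbb R}}

\title{Hamiltonian cycles on transportation polytopes with two rows and on hyperplane sections of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\small\tableofcontents}

\section{Introduction}

The nonnegative $m\times n$ matrices with prescribed positive row sums and column sums form a {\bf transportation polytope}. Its vertices and edges form a graph, and the polytope is called {\bf Hamiltonian} if this graph has a cycle passing once through every vertex. It is an open problem, recorded in the survey of De Loera and Kim \cite{DK}, whether every transportation polytope of dimension at least two is Hamiltonian.

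Balinski and Russakoff \cite{BR} proved this for the polytope of doubly stochastic matrices. More generally, Naddef and Pulleyblank \cite{NP} proved it for all polytopes with vertices in $\{0,1\}^N$, and Merino and M\"utze \cite{MM} gave an algorithm producing Hamiltonian paths on such polytopes. In the $0/1$ case, a coordinate distributes the vertices between two faces, and one can argue by induction. For general margins, there may be exponentially many vertices strictly between these two faces.

In this article, we solve the problem for $m=2$, with any number of columns and arbitrary margins. Degenerate margins are allowed. We do not solve it for $m,n\geq3$.

A matrix with two rows and column sums $c_1,\ldots,c_n$ is determined by its first row. If this row has sum $r$, the polytope is therefore
$$P_n(r)=\Big\{x\in\R^n\ \Big|\ 0\leq x_j\leq c_j,\ \sum_jx_j=r\Big\},\qquad 0<r<\sum_jc_j .$$
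This is a hyperplane section of a box. Its combinatorial type depends on the position of $r$ among the $2^n$ sums of subsets of the $c_j$.

\begin{theorem}\label{main}
\begin{itemize}
\item Every $2\times n$ transportation polytope with $n\geq3$ is Hamiltonian. A Hamiltonian cycle can be listed with $O(n^2)$ arithmetic operations between consecutive vertices, storing $O(n^2)$ numbers.
\item Let $P$ be the intersection of a cube with an affine hyperplane, a closed half space, or a closed slab. If $\dim P\geq2$, then $P$ is Hamiltonian.
\end{itemize}
\end{theorem}

In particular, the linear relaxation of any $0/1$ knapsack problem with at least two items and positive capacity is Hamiltonian. To our knowledge, neither part of the theorem was known.

The proof goes as follows. Let $c$ be the shortest side of a box of dimension $n+1$. The section at height $r$ contains the sections of the smaller box at heights $r$ and $r-c$, and one more vertex for each subset sum lying between these heights. We construct Hamiltonian paths for all heights at once. We require that, for each corner of the box, the paths just above it or the paths just below it contain an edge cutting off that corner. The additional vertex can then be inserted in this edge, and the requirement is inherited by the larger box. The induction starts in dimension four.

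Two classical ideas enter. Traversing one face, and then the opposite face backwards, is the recursion of the revolving door code for subsets of fixed size \cite{TL}. Inserting vertices in an edge of a clique is the device used by Harary and Nash-Williams for line graphs \cite{HN}.

\subsection*{List of Notations}
\[\begin{array}{ll}
B_n &\mbox{the box }\prod_{j\leq n}[0,c_j],\mbox{ with }c_1\geq c_2\geq\cdots>0.\\
S &\mbox{a subset of $[n]=\{1,\ldots,n\}$, or the corresponding corner of $B_n$.}\\
h(S),\ s_n &\mbox{the height $\sum_{j\in S}c_j$ of $S$; $s_n=h([n])$.}\\
P_n(r) &\mbox{the section of $B_n$ at height $r$.}\\
{[S;i,j]} &\mbox{the square with bottom $S$ and top $S\cup\{i,j\}$.}\\
\alpha(r) &\mbox{the point at height $r$ of a chain $\alpha$.}\\
S^+ &\mbox{the corner $S\cup\{n+1\}$ of $B_{n+1}$.}\\
W(r) &\mbox{the set of corners of $B_n$ with $r-c_{n+1}<h(S)<r$.}\\
v_S &\mbox{the vertex of $P_{n+1}(r)$ attached to $S\in W(r)$.}
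\end{array}\]

\section{Sections of a box}

\subsection{Definitions and notations}

We number the sides so that $c_1\geq c_2\geq\cdots>0$, and we always assume $n\geq2$. The height of a point is the sum of its coordinates. We call the vertices of $B_n$ \emph{corners}, and we identify $S\subset[n]$ with the corner $\sum_{j\in S}c_je_j$. A corner is \emph{proper} if it differs from $\emptyset$ and $[n]$.

A two-dimensional face of $B_n$ is called a \emph{square}. For distinct $i,j\notin S$, the square $[S;i,j]$ has the corners $S$, $S\cup\{i\}$, $S\cup\{j\}$ and $S\cup\{i,j\}$. The first is its \emph{bottom} and the last is its \emph{top}. These two are its \emph{poles}.

An ordering $\alpha=\alpha_1\alpha_2\cdots\alpha_n$ of $[n]$ defines a path along edges of $B_n$ through the corners $\emptyset,\{\alpha_1\},\{\alpha_1,\alpha_2\},\ldots,[n]$. We call this path a \emph{chain}, and we write $\alpha(r)$ for its unique point of height $r$. Two chains are \emph{disjoint} if they have no proper corner in common. They have then no edge in common, so that their points at any height $0<r<s_n$ are distinct.

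\subsection{Vertices and edges}

\begin{lemma}\label{faces}
Let $0<r<s_n$. The vertices of $P_n(r)$ are the points of height $r$ on the closed edges of $B_n$. The edges of $P_n(r)$ are the sections of the squares $[S;i,j]$ with $h(S)<r<h(S)+c_i+c_j$.
\end{lemma}

\begin{proof}
The relatively open faces of $P_n(r)$ are the nonempty sections of the relatively open faces of $B_n$. The height is not constant on any face of positive dimension. Thus the dimension of such a face drops by exactly one.
\end{proof}

An edge of $P_n(r)$ comes from a unique square, and we will speak of the bottom, the top and the poles of the edge. The next lemma is clear from the inequalities defining $P_n(r)$.

\begin{lemma}\label{simplex}
\begin{itemize}
\item If $0<r\leq c_n$, then $P_n(r)$ is a simplex. All its edges have bottom $\emptyset$, and $\alpha(r)$ depends only on the first letter of $\alpha$.
\item If $s_n-c_n\leq r<s_n$, then $P_n(r)$ is a simplex. All its edges have top $[n]$, and $\alpha(r)$ depends only on the last letter of $\alpha$.
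\end{itemize}
\end{lemma}

\section{Adding a shortest side}

In this section, we write $c=c_{n+1}$. We fix $r$ with $c<r<s_n$, and we put $a=r-c$. For all other values of $r$ in $(0,s_{n+1})$, the polytope $P_{n+1}(r)$ is a simplex by Lemma \ref{simplex}.

\subsection{The vertices between two heights}

We identify $P_n(r)$ with the face $x_{n+1}=0$ of $P_{n+1}(r)$, and $P_n(a)$ with the face $x_{n+1}=c$. An edge of $P_n(a)$ with pole $S$ thus becomes an edge with pole $S^+$. Define
$$W(r)=\{S\subset[n]\mid a<h(S)<r\}.$$
All corners in $W(r)$ are proper. By Lemma \ref{faces}, the vertices of $P_{n+1}(r)$ outside the two faces are the points
$$v_S=\big(S,\ r-h(S)\big),\qquad S\in W(r).$$

\begin{lemma}\label{insert}
Let $S\in W(r)$.
\begin{itemize}
\item Each edge of $B_n$ going up from $S$ contains a vertex of $P_n(r)$. This vertex is joined to $v_S$ by an edge with bottom $S$.
\item Each edge of $B_n$ going down from $S$ contains a vertex of $P_n(a)$. This vertex is joined to $v_S$ by an edge with top $S^+$.
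\end{itemize}
\end{lemma}

\begin{proof}
If $j\notin S$, we have $0<r-h(S)<c\leq c_j$. So the edge from $S$ to $S\cup\{j\}$ has a point at height $r$, and the section of $[S;j,n+1]$ joins this point to $v_S$. If $i\in S$, we have $0<h(S)-a<c\leq c_i$, and we use the square $[S\setminus\{i\};i,n+1]$ in the same way.
\end{proof}

Consequently, if $xy$ is an edge of $P_n(r)$ with bottom $S\in W(r)$, or an edge of $P_n(a)$ with top $S\in W(r)$, then $x,v_S,y$ is a path. Replacing $xy$ by this path will be called \emph{inserting} $v_S$.

\begin{lemma}\label{rung}
A chain $\gamma$ of $B_n$ has at most one corner in $W(r)$. If it has none, the vertices $\gamma(r)\in P_n(r)$ and $\gamma(a)\in P_n(a)$ are adjacent in $P_{n+1}(r)$. If it has the corner $S\in W(r)$, both are adjacent to $v_S$.
\end{lemma}

\begin{proof}
The heights of consecutive corners of $\gamma$ differ by at least $c=r-a$. This gives the first assertion, and the last one follows from Lemma \ref{insert}. If $\gamma$ has no corner in $W(r)$, then $\gamma(a)$ and $\gamma(r)$ lie on one closed edge of $\gamma$, say from $R$ to $R\cup\{j\}$. The section of $[R;j,n+1]$ at height $r$ has the endpoints $(\gamma(r),0)$ and $(\gamma(a),c)$.
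\end{proof}

We call this path of length one or two the \emph{rung} of $\gamma$.

\subsection{Gluing two paths}

\begin{proposition}\label{glue}
Let $\gamma$ be a chain. Let $L^0$ be a Hamiltonian path of $P_n(r)$ ending at $\gamma(r)$, and let $L^1$ be a Hamiltonian path of $P_n(a)$ ending at $\gamma(a)$. Assume that every $S\in W(r)$ not on $\gamma$ satisfies
\begin{equation}\label{hyp}
S\mbox{ is the bottom of an edge of $L^0$, or the top of an edge of $L^1$.}
\end{equation}
Then $P_{n+1}(r)$ has a Hamiltonian path $L$, joining the other ends of $L^0$ and $L^1$, with the following properties.
\begin{itemize}
\item[(a)] If $|r-h(S)|<c$ and $S$ is a pole of an edge of $L^0$, then $S$ is a pole of an edge of $L$.
\item[(b)] If $|a-h(S)|<c$ and $S$ is a pole of an edge of $L^1$, then $S^+$ is a pole of an edge of $L$.
\item[(c)] If $S\in W(r)$ lies on $\gamma$, then $L$ has an edge with bottom $S$ and an edge with top $S^+$.
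\end{itemize}
\end{proposition}

\begin{proof}
Follow $L^0$, then the rung of $\gamma$, then $L^1$ backwards. The vertices not visited are the $v_S$ with $S\in W(r)$ not on $\gamma$. For each of them, choose an edge as in (\ref{hyp}). An edge of $L^0$ has only one bottom and an edge of $L^1$ has only one top, so that the chosen edges are distinct. Inserting all these vertices gives a Hamiltonian path $L$. Property (c) holds for the two edges of the rung, by Lemma \ref{insert}.

To prove (a), let $e$ be an edge of $L^0$ with a pole $S$ such that $|r-h(S)|<c$. There is nothing to prove unless a vertex $v_T$ has been inserted in $e$. In that case $T$ is a pole of $e$ with $|r-h(T)|<c$. The heights of the two poles of a square differ by at least $2c$. Hence $T=S$, and the two new edges have bottom $S$. The proof of (b) is the same.
\end{proof}

\begin{proposition}\label{close}
Let $\gamma,\delta$ be two chains with no common corner in $W(r)$. Let $L^0$ be a Hamiltonian path of $P_n(r)$ from $\delta(r)$ to $\gamma(r)$, and let $L^1$ be a Hamiltonian path of $P_n(a)$ from $\delta(a)$ to $\gamma(a)$. If (\ref{hyp}) holds for every $S\in W(r)$ on neither chain, then $P_{n+1}(r)$ is Hamiltonian.
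\end{proposition}

\begin{proof}
The two rungs have no vertex in common. Together with $L^0$ and $L^1$, they form a cycle. We insert the remaining vertices as above.
\end{proof}

\section{Admissible families of paths}

\subsection{The induction step}

Let $H=(H(r))_{0<r<s_n}$ be a family where $H(r)$ is a Hamiltonian path of $P_n(r)$.

\begin{definition}
A corner $S\neq[n]$ is \emph{covered from above} if $H(r)$ has an edge with bottom $S$ for all $r$ with $h(S)<r<h(S)+c_n$.

A corner $S\neq\emptyset$ is \emph{covered from below} if $H(r)$ has an edge with top $S$ for all $r$ with $h(S)-c_n<r<h(S)$.

The family is \emph{admissible} if there are disjoint chains $\alpha,\beta$ such that $H(r)$ goes from $\alpha(r)$ to $\beta(r)$ for every $r$, and every corner not on $\beta$ is covered from above or from below.
\end{definition}

By Lemma \ref{simplex}, in any family, $\emptyset$ is covered from above and $[n]$ is covered from below.

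\begin{proposition}\label{step}
If $B_n$ has an admissible family, so does $B_{n+1}$.
\end{proposition}

\begin{proof}
Let $H$ be admissible with chains $\alpha,\beta$, and let $c=c_{n+1}$. Let $\alpha'$ be the word $\alpha$ followed by $n+1$, and let $\beta'$ be $n+1$ followed by $\alpha$. These chains are disjoint, as the proper corners of $\beta'$ contain $n+1$ and those of $\alpha'$ do not.

If $r\leq c$ or $r\geq s_n$, the graph of $P_{n+1}(r)$ is complete. We take for $H'(r)$ any Hamiltonian path from $\alpha'(r)$ to $\beta'(r)$.

If $c<r<s_n$, we apply Proposition \ref{glue} with $\gamma=\beta$, $L^0=H(r)$ and $L^1=H(r-c)$. For $S\in W(r)$, we have
$$h(S)<r<h(S)+c,\qquad h(S)-c<r-c<h(S).$$
As $c\leq c_n$, condition (\ref{hyp}) holds whenever $S$ is covered. We obtain a Hamiltonian path $H'(r)$ from $(\alpha(r),0)=\alpha'(r)$ to $(\alpha(r-c),c)=\beta'(r)$.

We now show that, for each $S\subset[n]$, both $S$ and $S^+$ are covered in $H'$. The corners $\emptyset$ and $[n+1]$ need no verification. Each $S$ falls in at least one of three cases.
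\begin{itemize}
\item $S$ is a proper corner of $\beta$. The interval $(h(S),h(S)+c)$ is contained in $(c,s_n)$, and $S\in W(r)$ for $r$ in this interval. By (c), $S$ is covered from above and $S^+$ from below.
\item $S$ is covered from above. It is the bottom of a square, so $h(S)\leq s_n-2c$. Hence $(h(S)+c,h(S)+2c)\subset(c,s_n)$, and (b) shows that $S^+$ is covered from above. If $S\neq\emptyset$, then also $(h(S),h(S)+c)\subset(c,s_n)$, and (a) shows that $S$ is covered from above.
\item $S$ is covered from below. Then $h(S)\geq2c$. Hence $(h(S)-c,h(S))\subset(c,s_n)$, and (a) shows that $S$ is covered from below. If $S\neq[n]$, then also $(h(S),h(S)+c)\subset(c,s_n)$, and (b) shows that $S^+$ is covered from below.
\end{itemize}
Thus $H'$ is admissible.
\end{proof}

\subsection{The box of dimension four}\label{four}

Each of the six squares of $B_3$ has exactly one proper pole, and we name the square after it. For $\{i,j,k\}=\{1,2,3\}$, we write
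$$Q_{ij}=[\emptyset;i,j],\qquad Q_i=[\{i\};j,k].$$
The section $P_3(t)$ is a polygon, and Lemma \ref{faces} gives its edges:
\begin{equation}\label{sides}
\begin{array}{ll}
Q_{ij}\mbox{ gives an edge from $(ijk)(t)$ to $(jik)(t)$}&\mbox{for }0<t<c_i+c_j,\\
Q_i\mbox{ gives an edge from $(ijk)(t)$ to $(ikj)(t)$}&\mbox{for }c_i<t<s_3.
\end{array}
\end{equation}
Deleting an edge of the polygon leaves a Hamiltonian path between the ends of this edge.

\begin{proposition}\label{base}
The box $B_4$ has an admissible family.
\end{proposition}

\begin{proof}
Put $c=c_4$. We choose two chains $\lambda,\mu$ of $B_3$:
$$\lambda=\mu=213\ \mbox{ if }c_1\geq2c,\qquad\quad \lambda=321,\ \mu=132\ \mbox{ if }c_1<2c.$$
The chains $\alpha=\lambda4$ and $\beta=4\mu$ of $B_4$ are disjoint. If $r\leq c$ or $r\geq s_3$, we take any Hamiltonian path from $\alpha(r)$ to $\beta(r)$ in the simplex $P_4(r)$.

Let $c<r<s_3$ and $a=r-c$. We obtain $L^0$ from the polygon $P_3(r)$, and $L^1$ from the polygon $P_3(a)$, by deleting the edge indicated in the table.
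\[\begin{array}{c|c|l|c|c|c}
&&\mbox{range of $r$}&\gamma&\mbox{deleted in $L^0$}&\mbox{deleted in $L^1$}\\ \hline
1&c_1\geq2c&r\leq c_1+c_2-c&123&Q_{12}&Q_{12}\\
2&&r>c_1+c_2-c&231&Q_2&Q_2\\ \hline
3&c_1<2c&r\leq c_3&213&Q_{23}&Q_{12}\\
4&&c_3<r<c_1+c_3+c&312&Q_3&Q_{13}\\
5&&r\geq c_1+c_3+c&123&Q_2&Q_1
\end{array}\]

We first check that these edges exist, that $L^0$ joins $\lambda(r)$ to $\gamma(r)$, and that $L^1$ joins $\mu(a)$ to $\gamma(a)$. In lines 1 and 4, this is (\ref{sides}). In line 2, it follows from (\ref{sides}) and $a>c_1+c_2-2c\geq c_2$. In line 3, we use in addition that a point of a chain at height at most $c_3$ depends only on the first letter. In line 5, we have $c_3+c\geq2c>c_2$, so that $r>c_1+c_2$. By Lemma \ref{simplex}, the ends of the edge $Q_2$ are then $(213)(r)=\gamma(r)$ and $(231)(r)=\lambda(r)$. As $a>c_1$, the edge $Q_1$ joins $\gamma(a)$ to $\mu(a)$.

Next, call the deletion of $Q_S$ at height $t$ \emph{close} if $|t-h(S)|<c$. The following lower bounds for $|t-h(S)|$ are read from the table.
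\begin{itemize}
\item In line 1, it is at least $c$ for both paths.
\item In line 2, it is at least $c_1-c\geq c$ for $L^0$.
\item In line 3, it is at least $c_2$ for both paths.
\item In line 5, it is at least $c_3$ for both paths.
\end{itemize}
So only three deletions can be close: that of $Q_2$ in $L^1$ in line 2, and the two in line 4. In line 4, the deletion of $Q_3$ is close exactly when $\{3\}\in W(r)$, and that of $Q_{13}$ exactly when $\{1,3\}\in W(r)$. Both corners lie on $\gamma=312$.

Let $S\in W(r)$ be a corner not on $\gamma$. If $|S|=1$, then $Q_S$ gives an edge of $P_3(r)$ with bottom $S$. If $|S|=2$, it gives an edge of $P_3(a)$ with top $S$. Deleting this edge would be a close deletion different from the three listed. Thus (\ref{hyp}) holds, and Proposition \ref{glue} gives a Hamiltonian path $H(r)$ from $\alpha(r)$ to $\beta(r)$.

We claim that, for $S\subset[3]$, the corners $S$ and $S^+$ are covered from above if $|S|\leq1$, and from below if $|S|\geq2$. We allow one exception, the corner $\{2,4\}$ when $c_1\geq2c$. Apart from $\emptyset$ and $[4]$, all the heights $r$ concerned lie in $(c,s_3)$. For $\{4\}$ and $[3]$, the claim follows from Lemma \ref{simplex} with (b) and (a). For a proper corner $S$, it follows from (a) and (b) applied to the edge $Q_S$, unless this edge is the object of a close deletion. For the two close deletions of line 4, property (c) supplies the required edge, with bottom $\{3\}$ or with top $\{1,3,4\}$. The close deletion of line 2 affects only $\{2,4\}$. This proves the claim.

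Finally, when $c_1\geq2c$, the corner $\{2,4\}$ lies on $\beta=4213$. So the family is admissible in both cases.
\end{proof}

\section{Hamiltonian cycles}

\subsection{Transportation polytopes}

\begin{theorem}\label{cycle}
For $n\geq3$ and $0<r<s_n$, the polytope $P_n(r)$ is Hamiltonian.
\end{theorem}

\begin{proof}
For $n=3$, it is a polygon. Let $n\geq4$, $c=c_n$ and $a=r-c$. By Lemma \ref{simplex}, we may assume that $c<r<s_{n-1}$.

Suppose $n\geq5$. By Propositions \ref{base} and \ref{step}, the box $B_{n-1}$ has an admissible family $H$, with chains $\alpha,\beta$. We apply Proposition \ref{close} to these chains, with $L^0=H(r)$ and $L^1=H(a)$. A corner of $W(r)$ not on $\beta$ is covered, and so satisfies (\ref{hyp}).

Suppose $n=4$. If $r<c_1+c_2$, we delete $Q_{12}$ from both polygons $P_3(r)$ and $P_3(a)$, and we use the chains $213$ and $123$. If $a>c_2$, we delete $Q_2$ from both, and we use the chains $213$ and $231$. In each case, the only proper corner common to the two chains is the proper pole of the deleted square, and it is not in $W(r)$. So every $S\in W(r)$ keeps its edge $Q_S$, and Proposition \ref{close} applies. In the remaining case, $c_1+c_2\leq r\leq c_2+c$. Then all four sides are equal and $r=2c$. The polytope is an octahedron, which is Hamiltonian.
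\end{proof}

\subsection{Listing the vertices}

We now prove the algorithmic assertion of Theorem \ref{main}. It suffices to make the choices in Proposition \ref{step} without storing the paths.

For each corner which the construction covers, we retain one side from which it is covered. For each $r$ in the corresponding interval, exactly one suitable edge of $H(r)$ carries this corner as a \emph{mark}. For $n=4$, the paths have bounded length, and we use the sides given in the proof of Proposition \ref{base}. For the simplices at the two extremes, only $\emptyset$ or the full set can occur as a mark, and we put it on the first edge of the path.

In the induction step, we read $H(r)$ forwards, then the rung, then $H(r-c)$ backwards. When an edge with mark $S$ is read at height $t\in\{r,r-c\}$, we proceed as follows.
\begin{itemize}
\item If $|t-h(S)|\geq c$, or if $S$ is a proper corner of $\beta$, we erase the mark.
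\item Otherwise, if $S\in W(r)$, we insert $v_S$ and pass the mark to the first of the two new edges.
\item Otherwise, we keep the edge and its mark.
\end{itemize}
A mark $S$ coming from $H(r-c)$ is renamed $S^+$. If the rung passes through $v_S$, its edges receive the marks $S$ and $S^+$. Each corner has only one retained side, so each $v_S$ is visited once. The three cases in the proof of Proposition \ref{step} show that the new marks have the required property. The same path can be produced in reverse order. At the last step, we use the rung of $\alpha$ to close the cycle, and we do not insert its middle vertex elsewhere.

At any time, one path is being read in each dimension. In each dimension, starting a path or treating an edge takes $O(n)$ operations and $O(n)$ stored numbers, and each edge read produces at least one edge. This gives the bounds $O(n^2)$.

\subsection{Sections, half spaces and slabs}

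Let $P=\{y\in[0,1]^N\mid\sum_ju_jy_j=b\}$ have dimension at least two. Replacing some $y_j$ by $1-y_j$, we may assume all $u_j\geq0$. Rescaling the $n$ coordinates with $u_j>0$, we identify $P$ with $P_n(b)\times[0,1]^{N-n}$. The first factor is a point or a segment, or it is Hamiltonian by Theorem \ref{cycle}. If a polytope with at least two vertices has a Hamiltonian path, its product with a segment is Hamiltonian: follow the path on one copy and return on the other. Thus $P$ is Hamiltonian.

For $b<b'$, the part of $[0,1]^N$ where $b\leq\sum_ju_jy_j\leq b'$ is affinely isomorphic to the section of $[0,1]^{N+1}$ by the hyperplane
$$\sum_{j\leq N}u_jy_j+(b'-b)y_{N+1}=b'.$$
A half space meets the cube in the same set as a sufficiently wide slab. This completes the proof of Theorem \ref{main}.

\section{Some examples}

We write a vertex as the string of its coordinates.

\begin{example}
Let the column sums be $(3,3,2,2)$ and $r=4$. These margins are degenerate, as $r=c_3+c_4$. The polygon $P_3(4)$ is a hexagon, $P_3(2)$ is a triangle, and $W(4)=\{\{1\},\{2\}\}$. We delete $Q_{12}$ from both polygons. The rungs pass through $3001$ and $0301$, and we obtain the cycle
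$$3100,\ 3010,\ 2020,\ 0220,\ 0310,\ 1300,\ 0301,\ 0202,\ 0022,\ 2002,\ 3001.$$
\end{example}

\begin{example}
Let the column sums be $(2,2,2,2,2)$ and $r=3$. In $B_4$ we have $\alpha=3214$ and $\beta=4132$. Line 4 of the table gives the path $H(3)$:
\[\begin{array}{l}
0120,\ 0210,\ 0201,\ 1200,\ 2100,\ 2001,\\
2010,\ 1020,\ 0021,\ 0012,\ 0102,\ 1002.
\end{array}\]
For $H(1)$, we may take $0010,\ 1000,\ 0100,\ 0001$. The set $W(3)$ consists of the four singletons. Those on $\alpha$ and $\beta$ give the rungs, and the vertices $02001$ and $20001$ are inserted. The resulting cycle is
\[\begin{array}{l}
01200,\ 02100,\ 02001,\ 02010,\ 12000,\ 21000,\ 20001,\\
20010,\ 20100,\ 10200,\ 00210,\ 00120,\ 01020,\ 10020,\\
00021,\ 00012,\ 01002,\ 10002,\ 00102,\ 00201.
\end{array}\]
\end{example}

\begin{example}
Theorem \ref{main} does not extend to sections of arbitrary codimension. The rhombic dodecahedron $\{x\in\R^3\mid|x_i\pm x_j|\leq1,\ i<j\}$ is affinely isomorphic to a section of $[-1,1]^6$ of codimension three. Its graph is bipartite, with the six vertices $\pm e_i$ on one side and the eight vertices $\frac12(\pm1,\pm1,\pm1)$ on the other. So it is not Hamiltonian.
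\end{example}

With three rows or more, the vertices at which the smallest column has several nonzero entries are grouped in faces of positive dimension, in place of the single points $v_S$. We do not know a substitute for Lemma \ref{insert} in that situation.

\end{document}
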